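# All equilibrium states of Nica–Toeplitz algebras, and a variational principle for the strong entropy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kakariadis, and then Afsar, Larsen and Neshveyev, parametrized the gauge-invariant KMS states of Nica–Toeplitz algebras by traces on the coefficient algebra. We remove the assumption of gauge invariance, for every quasi-lattice ordered group. Over $\mathbb Z_+^N$ we list all extremal KMS states, including those of infinite type, without a finite rank hypothesis. They form tori, which we compute from linear equations for bimodule maps. We also prove that Kakariadis's strong entropy, known to be an upper bound for the critical inverse temperature, always equals it.

## 1. Known and new results

### 1.1 Setting

Let $(G,P)$ be a quasi-lattice ordered group. We write $p\vee q=\infty$ if $p,q$ have no common upper bound. Let $X=(X_p)_{p\in P}$ be a compactly aligned product system of essential C\*-correspondences over $A=X_e$.

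We regard $X_p$ as a subspace of the Nica–Toeplitz algebra $B=\mathcal{NT}(X)$, so the $A$-valued inner product is $\eta^*\xi$. Let $B_g$ be the closed span of the sets $X_pX_q^*$ with $pq^{-1}=g$. A state is *gauge-invariant* if it vanishes on $B_g$ for $g\ne e$.

Fix a homomorphism $\kappa:P\to\mathbb R$ and $\beta\in\mathbb R$, and put $w=e^{-\beta\kappa}$. A *KMS state* is a KMS$_\beta$ state for the dynamics $\sigma_t(\xi)=e^{it\kappa(p)}\xi$. That is,
$$\phi(\xi b)=w(p)\phi(b\xi)\qquad(\xi\in X_p,\ b\in B).$$
For $w=1$ these are the tracial states.

For each $r\in P$, fix a net of finite sets $S\subset X_r$ such that $\sum_{x\in S}\theta_{x,x}$ is a contractive approximate unit of $\mathcal K(X_r)$. The symbol $\sum_x^{(r)}$ denotes the limit of $\sum_{x\in S}$ along this net. If $X_r$ has finite rank, one can use a single *unit decomposition*, meaning a finite set with $\sum\theta_{x,x}=1$.

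For a bounded positive trace $\tau$ on $A$, put
$$L_r\tau(a)=w(r)\sum_x^{(r)}\tau(x^*ax)\quad(a\ge0),\qquad L_\infty=0.$$
By [LN, §1], this is a possibly infinite trace. The limit equals the supremum over all finite $S$ with $\sum_{x\in S}\theta_{x,x}\le1$, so $L_r$ is countably additive. Moreover $L_rL_s\tau=L_{rs}\tau$ when $L_s\tau$ is bounded.

Let $H_p$ be the Hilbert space obtained from $X_p$ with $\langle\eta,\xi\rangle=\tau(\eta^*\xi)$. It is an $A$-bimodule, and $H_{rp}=X_r\otimes_AH_p$. A bounded bimodule map $T:H_p\to H_q$ therefore induces $1_r\otimes T:H_{rp}\to H_{rq}$. We omit $r$ when the domain determines it.

### 1.2 The best previous results

For finite rank systems over $\mathbb Z_+^N$, Kakariadis [K, Theorems A–C] decomposed KMS states into types $F\subset\{1,\dots,N\}$ and parametrized the gauge-invariant states of each type. He reduced the other states to states of infinite type on subalgebras, which he left unclassified. The strongest general result I know of is the following.

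**Theorem 0** (Afsar–Larsen–Neshveyev [ALN, §§2, 3, 5]). *Let $\mathcal S$ be the set of tracial states $\tau$ on $A$ such that*
$$\sum_{J'\subset J}(-1)^{|J'|}L_{\vee J'}\tau\ge0\quad\text{for all finite }J\subset P,$$
*where $\vee\emptyset=e$. Every KMS state restricts to an element of $\mathcal S$. Every $\tau\in\mathcal S$ has a unique gauge-invariant KMS extension $\omega_\tau$. For $P=\mathbb Z_+^N$, it suffices to consider $J\subset\{e_1,\dots,e_N\}$.*

The same paper gives sufficient conditions for gauge invariance. States that are not gauge-invariant have been classified in special cases, notably for finite higher-rank graphs [HLRS, C2] and for crossed products [U, CT]. For groupoids and Fell bundles over them, [N, AS, HH] reduce the problem to fields of states on isotropy algebras.

### 1.3 All KMS states

Let $\mathcal A=\bigoplus_pX_p$ be the algebraic direct sum. For a sesquilinear form $K$ on $\mathcal A$, antilinear in the first variable, put
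$$R_rK(\eta,\xi)=w(r)\sum_x^{(r)}K(\eta x,\xi x),\qquad R_\infty=0.$$
Call a positive semidefinite form $K$ *admissible over* $\tau\in\mathcal S$ if the following conditions hold, where $\xi\in X_p$ and $\eta\in X_q$ are arbitrary.

* **(K1)** If $p=q$, then $K(\eta,\xi)=\tau(\eta^*\xi)$. For all $p,q$, all $a\in A$ and all $\zeta,\zeta'\in X_r$,
$$K(\eta,\xi a)=K(\eta a^*,\xi),\qquad K(\zeta'\eta,\zeta\xi)=K(\eta,\zeta'^*\zeta\xi).$$
* **(K2)** $R_{q^{-1}(q\vee s)}K(\eta,\xi)=R_{p^{-1}(p\vee s)}K(\eta,\xi)$ for all $s\in P$.
* **(K3)** The form $\sum_{J'\subset J}(-1)^{|J'|}R_{\vee J'}K$ is positive semidefinite for all finite $J\subset P$.

Condition (K1) says that the blocks of $K$ are bimodule contractions $T_{q,p}:H_p\to H_q$ with $T_{p,p}=1$ and $T_{rq,rp}=1_r\otimes T_{q,p}$. We show in §3 that it implies the existence of the limits $R_rK$.

**Theorem 1.** *For every $\tau\in\mathcal S$, the formula $K(\eta,\xi)=\phi(\eta^*\xi)$ gives an affine bijection between all KMS states $\phi$ with $\phi|_A=\tau$ and the admissible forms over $\tau$.*

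The states of Theorem 0 correspond to block-diagonal forms. A list of extreme points cannot be expected in this generality: for the trivial system over a braid monoid with $w=1$, the KMS states are all the characters of the braid group. Over $\mathbb Z_+^N$ we do obtain a list.

### 1.4 The extremal states over $\mathbb Z_+^N$

Let $P=\mathbb Z_+^N$, $F\subset\{1,\dots,N\}$ and $I=F^c$. Following [K], let $\mathcal T_F$ be the convex set of tracial states with
$$L_{e_i}\tau=\tau\quad(i\in I),\qquad c_\tau:=\sum_{l\in\mathbb Z_+^F}\|L_l\tau\|<\infty .$$
For $\tau\in\mathcal T_F$ and $g=g^+-g^-\in\mathbb Z^I$, let $\operatorname{Har}_g(\tau)$ be the space of bounded bimodule maps $T:H_{g^+}\to H_{g^-}$ satisfying
$$\langle\eta,T\xi\rangle=w(e_i)\sum_x^{(e_i)}\langle\eta x,(1_{e_i}\otimes T)(\xi x)\rangle\qquad(i\in I,\ \xi\in X_{g^+},\ \eta\in X_{g^-}).\tag{H}$$
Here $x$ multiplies on the right, while $1_{e_i}$ is tensored on the left. This is how the commutation rules of $X$ enter. Put
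$$\Pi(\tau)=\{g\in\mathbb Z^I:\operatorname{Har}_g(\tau)\neq0\}.$$
For $T\in\operatorname{Har}_g(\tau)$ and $T'\in\operatorname{Har}_h(\tau)$, we will show that
$$\langle\eta,(T\star T')\xi\rangle=\lim_{l\in\mathbb Z_+^I}w(l)\sum_x^{(l)}\langle\eta x,(1\otimes T)(1\otimes T')(\xi x)\rangle$$
defines an element $T\star T'$ of $\operatorname{Har}_{g+h}(\tau)$.

**Theorem 2.** *In each part, $\tau$ is an extreme point of $\mathcal T_F$.*

*(a) The set $\Pi(\tau)$ is a subgroup of $\mathbb Z^I$ on which $w=1$, and $\dim\operatorname{Har}_g(\tau)=1$ for $g\in\Pi(\tau)$. Let $\Sigma(\tau)$ be the set of families $(T_g)_{g\in\Pi(\tau)}$ with*
$$T_g\in\operatorname{Har}_g(\tau),\qquad\|T_g\|=1,\qquad T_g\star T_h=T_{g+h}.$$
*Then $\Sigma(\tau)$ is nonempty, and the torus $\widehat{\Pi(\tau)}$ acts freely and transitively on it.*

*(b) The extremal KMS states are in bijection with the triples $(F,\tau,(T_g))$ with $(T_g)\in\Sigma(\tau)$. For $\xi\in X_m$ and $\eta\in X_n$, the state is given by*
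$$\phi(\xi\eta^*)=\frac1{c_\tau}\sum_{l\in\mathbb Z_+^F}w(m+l)\sum_x^{(l)}\langle\eta x,(1\otimes T_{m-n})(\xi x)\rangle$$
*if $m-n\in\Pi(\tau)$, and by $\phi(\xi\eta^*)=0$ otherwise.*

*(c) The KMS states that agree with this $\phi$ on $A$ form a face, affinely homeomorphic to the set of probability measures on $\widehat{\Pi(\tau)}$.*

*(d) Suppose $\tau$ is extreme among all tracial states of $A$, as happens when $A$ has a unique trace. Then $g\in\mathbb Z^I$ lies in $\Pi(\tau)$ if and only if there is a unitary bimodule map $U:H_{g^+}\to H_{g^-}$ with*
$$(1_{e_i}\otimes U)(\xi x)=(U\xi)x\qquad(i\in I,\ \xi\in X_{g^+},\ x\in X_{e_i}).$$

In (d), right multiplication by $x$ is bounded because $L_{e_i}\tau=\tau$. The terms with $m=n$ in (b) reproduce Kakariadis's formula. If $A$ and the $X_n$ are finite-dimensional, then (H) is a finite linear system for each $g$.

### 1.5 The strong entropy

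Now let $A$ be unital, let $X$ have finite rank over $\mathbb Z_+^N$, and let $\kappa(n)=|n|$. Choose unit decompositions $(x_{i,j})_j$ of the $X_{e_i}$. For $F\neq\emptyset$, put
$$\Phi_i(a)=\sum_jx_{i,j}^*ax_{i,j},\qquad a_k^F=\sum_{n\in\mathbb Z_+^F,\ |n|=k}\Phi_N^{n_N}\cdots\Phi_1^{n_1}(1).$$
The tracial and strong entropies of [K] are
$$h^{\tau,F}=\limsup_k\tfrac1k\log\tau(a_k^F),\qquad h^{s,F}=\inf_{(x_{i,j})}\limsup_k\tfrac1k\log\|a_k^F\|.$$
We omit $F$ when $F=\{1,\dots,N\}$. A KMS state $\phi$ has *finite type* if $\|L_{ne_i}(\phi|_A)\|\to0$ as $n\to\infty$, for every $i$.

Kakariadis [K, Theorem D] proved that $h^\tau\le h^s$, and that all KMS states have finite type for positive $\beta>h^s$. He proved this bound sharp for $N=1$ and abelian $A$ in [K0]. A critical temperature defined through traces is studied in [ALN, §7]. The difficulty in comparing the two is that traces do not compute norms when $A$ is noncommutative.

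Put
$$\rho_i=\lim_n\big(\sup_\tau\tau(\Phi_i^n(1))\big)^{1/n},$$
with the supremum over tracial states. Set $\rho_i=0$ if there are none, and $\log0=-\infty$.

**Theorem 3.** *For every nonempty $F$,*
$$h^{s,F}=\max_{i\in F}\log\rho_i=\sup_\tau h^{\tau,F}.$$
*The supremum is attained if $A$ has a tracial state. If $h^s>-\infty$, then $h^s$ is the largest $\beta$ at which there is a KMS state not of finite type.*

## 2. Preliminaries

Throughout, "weak" means σ-weak. For $g\in PP^{-1}$, put $g^+=g\vee e$ and $g^-=g^{-1}g^+$. The pairs $(p,q)$ with $pq^{-1}=g$ are exactly the pairs $(g^+s,g^-s)$ with $s\in P$. Hence $w(g)=w(p)/w(q)$ is well defined.

Nica covariance says [ALN, §1] that
$$X_s^*X_p\subset\overline{\operatorname{span}}\,X_{s^{-1}(s\vee p)}X_{p^{-1}(s\vee p)}^*,$$
where the right side is zero if $s\vee p=\infty$. In particular $B_gB_h\subset B_{gh}$.

Let $\omega$ be a KMS state with GNS vector $\Omega$ and von Neumann algebra $M$. We suppress the representation and write $M_g$ for the weak closure of $B_g$. We use two standard facts [BR, §5.3]:

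* The vector $\Omega$ is separating for $M$.
* The positive KMS functionals dominated by $\omega$ are exactly the $\omega(z\,\cdot)$ with $z\in Z(M)$ and $0\le z\le1$.

By normality,
$$\omega(bc)=w(g)\omega(cb)\qquad(b\in M_g,\ c\in M).\tag1$$

The strong limit $E_r=\sum_x^{(r)}xx^*$ is the projection onto the closed span of the ranges of the elements of $X_r$. We have $E_e=1$, and we put $E_\infty=0$. For $\xi\in X_p$,
$$E_s\xi=\xi E_{p^{-1}(p\vee s)},\qquad E_sE_p=E_{s\vee p}.\tag2$$
Indeed, let $u=p^{-1}(p\vee s)$. The range of $\xi E_u$ lies in that of $E_s$, and Nica covariance gives $X_s^*\xi(1-E_u)=0$. This proves the first identity. It implies $E_s\xi=E_{s\vee p}\xi$, which gives the second.

By (1),
$$w(r)\sum_x^{(r)}\omega(x^*bx)=\omega(E_rb)=\omega(bE_r)\qquad(b\in M).\tag3$$

The indicator functions $1_{sP}$ on $P$ are linearly independent. By (2), the map $1_{sP}\mapsto E_s$ extends to a \*-homomorphism $f\mapsto E(f)$ on their span. Write $rf$ for the translate of $f$, so that $r1_{sP}=1_{rsP}$. Then (2) gives
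$$E(rf)x=xE(f)\quad(x\in X_r),\qquad E(rf)=\sum_x^{(r)}xE(f)x^*.$$
In particular $E(f)$ commutes with $A$. For finite $J\subset P$, put $f_J=\prod_{s\in J}(1-1_{sP})$.

The following lemma turns module maps into elements of $M$.

**Lemma 4.** *Let $Q\in M_e$ be a projection commuting with $A$, and let $W$ be the weakly closed span of $X_qQX_p^*$. Let $k$ be a sesquilinear form on $X_q\times X_p$ with*
$$k(\eta,\xi a)=k(\eta a^*,\xi),\qquad|k(\eta,\xi)|\le C\|\eta Q\Omega\|\,\|\xi Q\Omega\|.$$
*There is a unique $t\in W$ with $\omega(\eta^*t\xi)=k(\eta,\xi)$ for all $\eta,\xi$. It satisfies $\|t\|\le C$.*

*Proof.* Put $\mathcal H_r=\overline{X_rQ\Omega}$, and let $\mathcal N$ be the weak closure of $AQ$. Then $\omega$ is a faithful normal trace on $\mathcal N$, and $\mathcal H_e=L^2(\mathcal N,\omega)$.

Let $T:\mathcal H_p\to\mathcal H_q$ represent $k$. The operator $\eta^*T\xi$ on $\mathcal H_e$ commutes with right multiplication by $A$. It is therefore an element $[\eta,\xi]$ of $\mathcal N$, and
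$$\omega([\eta,\xi])=k(\eta,\xi),\qquad[\eta a,\xi b]=a^*[\eta,\xi]b,\qquad\|[\eta,\xi]\|\le C\|\eta\|\|\xi\|.$$

For $S\subset X_p$ and $S'\subset X_q$ in the fixed nets, put
$$t_{S',S}=\sum_{y\in S',\,x\in S}y[y,x]x^*\in W.$$
The rows $(x)_{x\in S}$ and $(y)_{y\in S'}$ are contractions. So the matrix $([y,x])$ has norm at most $C$, and hence so does $t_{S',S}$. Moreover
$$\eta^*t_{S',S}\xi=\Big[\sum_yyy^*\eta,\ \sum_xxx^*\xi\Big]\longrightarrow[\eta,\xi].$$
Take $t$ to be a weak cluster point of this net.

For any $t\in W$, equation (1) gives $\langle\eta Q\xi^*\Omega,t\Omega\rangle=w(p)\omega(\eta^*t\xi)$. These numbers determine $t\Omega$, and hence $t$. ∎

## 3. Proof of Theorem 1

Let $\phi$ be a KMS state over $\tau$, and put $K(\eta,\xi)=\phi(\eta^*\xi)$. This form is positive and satisfies (K1). Applying §2 to $\phi$ gives
$$R_rK(\eta,\xi)=\phi(E_r\eta^*\xi)=\phi(\eta^*\xi E_r).$$
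By (2), both sides of (K2) equal $\phi(\eta^*E_s\xi)$. The form in (K3) takes the value $\phi(E(f_J)y^*yE(f_J))\ge0$ at $(y,y)$. So $K$ is admissible. It determines $\phi$, because $\phi(\xi\eta^*)=w(p)K(\eta,\xi)$.

Conversely, let $K$ be admissible over $\tau$. We work in the von Neumann algebra $M$ of $\omega=\omega_\tau$. We will construct elements $z_g\in M$ and define $\phi=\omega(z_g\,\cdot)$ on $B_g$. Such families also appear in Ursu's description of traces on crossed products [U].

**Step 1: the forms $R_rK$.** By Cauchy–Schwarz and Lemma 4 with $Q=1$, there are $t_{q,p}\in M$ with $K(\eta,\xi)=\omega(\eta^*t_{q,p}\xi)$ and $t_{q,p}=t_{q,p}E_p$. By (2) and (3), the limit defining $R_rK$ exists, and
$$R_rK(\eta,\xi)=\omega(\eta^*t_{qr,pr}\xi E_r)=\omega(\eta^*t_{qr,pr}\xi).$$
Thus $R_eK=K$, and the same computation gives $R_rR_sK=R_{rs}K$.

Extend $1_{rP}\mapsto R_rK$ linearly to a map $f\mapsto K_f$. For $\xi\in X_p$ and $\eta\in X_q$, we obtain
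$$R_rK_f=K_{rf},\qquad K_f(\eta,\xi a)=K_f(\eta a^*,\xi),\qquad K_f(\xi,\xi)=\omega(\xi^*\xi E(f)).$$
By (K3), the form $K_{f_J}$ is positive. By Cauchy–Schwarz, each of its blocks satisfies the hypotheses of Lemma 4 with $Q=E(f_J)$ and $C=1$.

**Step 2: construction of $z_g$.** We claim that for $g\in PP^{-1}$ there is a contraction $z_g\in M_{g^{-1}}$ with
$$\omega(\eta^*z_g\xi)=K(\eta,\xi)\qquad(\xi\in X_p,\ \eta\in X_q,\ pq^{-1}=g).\tag4$$

Let $D\subset P$ be finite, contain $e$, and be closed under the joins that exist. For $r\in D$, put $f_r=f_J$ with $J=\{r^{-1}s:s\in D,\ s>r\}$. Then $rf_r$ is the indicator of those $v\in P$ for which $r$ is the largest element of $D$ below $v$. These functions have disjoint supports, and
$$1_{sP}=\sum_{r\in D,\ r\ge s}rf_r\qquad(s\in D).\tag5$$

Apply Lemma 4 to $K_{f_r}$ on $X_{g^-r}\times X_{g^+r}$. This gives a contraction
$$t_r=E(g^-rf_r)\,t_r\,E(g^+rf_r)\in M_{g^{-1}}.$$
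The $t_r$ have orthogonal supports and orthogonal ranges, so $t_D=\sum_{r\in D}t_r$ is a contraction.

Let $s\in D$, $\xi\in X_{g^+s}$ and $\eta\in X_{g^-s}$. If $r\not\ge s$, then $t_r\xi=0$. If $r=su$, then $t_r\xi=t_r\xi E_u$, and (3) gives
$$\omega(\eta^*t_r\xi)=R_uK_{f_r}(\eta,\xi)=K_{uf_r}(\eta,\xi).$$
By (5), these functions $uf_r$ add up to $1$. Hence $\omega(\eta^*t_D\xi)=K(\eta,\xi)$. Any weak cluster point $z_g$ of the net $(t_D)$ therefore satisfies (4).

For $g\notin PP^{-1}$ we have $M_{g^{-1}}=0$, and we put $z_g=0$.

**Step 3: covariance.** By (1) and faithfulness, an element $y\in M_{g^{-1}}$ is determined by the numbers $\omega(\eta^*y\xi)$ with $pq^{-1}=g$. Comparing these numbers gives three identities:
$$z_e=1,\qquad E_sz_g=z_gE_s,\qquad\zeta'^*z_{rgr^{-1}}\zeta=z_g\zeta'^*\zeta\quad(\zeta,\zeta'\in X_r).$$
The first and third follow from (K1) and (4). For the second, (2)–(4) show that $\omega(\eta^*E_sz_g\xi)$ and $\omega(\eta^*z_gE_s\xi)$ are the two sides of (K2).

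The third identity gives $(\zeta'^*z_{rgr^{-1}}-z_g\zeta'^*)E_r=0$. Using the second identity and $\zeta'^*E_r=\zeta'^*$, we get $\zeta'^*z_{rgr^{-1}}=z_g\zeta'^*$. Taking $r=e$ shows that $z_g$ commutes with $A$.

The third identity now also gives $E_r(z_{rgr^{-1}}\zeta-\zeta z_g)=0$, so $z_{rgr^{-1}}\zeta=\zeta z_g$. Consequently
$$z_{hgh^{-1}}b=bz_g\qquad(b\in M_h).\tag6$$

**Step 4: the functional.** The algebraic sum $\mathcal M=\sum_gM_g$ is direct, because $\omega$ is gauge-invariant and faithful. Define $\phi(b)=\omega(z_gb)$ for $b\in M_g$. For $b\in M_h$ and $c\in M_k$, equations (6) and (1) give
$$\phi(bc)=\omega(bz_{kh}c)=w(h)\omega(z_{kh}cb)=w(h)\phi(cb).$$
Since $\phi$ is normal on each $M_g$, identity (3) also holds for $\phi$ on $\mathcal M$. By (6) and (4), $\phi(\eta^*\xi)=K(\eta,\xi)$. Therefore
$$\phi(y^*yE(f))=K_f(y,y)\qquad(y\in\mathcal A).$$

**Step 5: positivity.** Let $y=\sum_j\xi_j\eta_j^*$ be a finite sum with $\xi_j\in X_{p_j}$ and $\eta_j\in X_{q_j}$. Choose $D$ as in Step 2, containing all the $q_j$.

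For $r\in D$ and $x\in X_r$, we have $\eta_j^*xE(f_r)=\eta_j^*E_{q_j}E(rf_r)x$. This vanishes unless $q_j\le r$. Hence
$$yxE(f_r)=y_xE(f_r),\qquad\text{where}\quad y_x=\sum_{q_j\le r}\xi_j(\eta_j^*x)\in\mathcal A.$$
Using (5) with $s=e$, we obtain
$$\phi(y^*y)=\sum_{r\in D}w(r)\sum_x^{(r)}\phi\big(E(f_r)x^*y^*yxE(f_r)\big)=\sum_{r\in D}w(r)\sum_x^{(r)}K_{f_r}(y_x,y_x)\ge0.$$

For a general element $y=\sum_gy_g$ of $\mathcal M$, equation (6) gives
$$\phi(y^*y)=\sum_{g,h}\langle y_g\Omega,z_{hg^{-1}}y_h\Omega\rangle.$$
This is continuous in the vectors $y_g\Omega$. By density, $\phi$ is positive on $\mathcal M$.

Each $b\in M_g$ acts boundedly in the GNS representation of $(\mathcal M,\phi)$, since $\|b\|^2-b^*b$ has a positive square root in $M_e$. The resulting representation of $X$ is Nica covariant, so it extends to $B$. Its vector state is a KMS state over $\tau$ with form $K$. ∎

## 4. Reduction to the centre

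In this section, assume there is a homomorphism $\ell:G\to\mathbb Z^N$ such that, for $p,q\in P$,
$$\ell(p)=\ell(q)\ \text{ and }\ p\vee q<\infty\quad\Longrightarrow\quad p=q.\tag7$$
This holds for $\mathbb Z_+^N$. It also holds for every finitely generated right-angled Artin monoid, with $\ell$ the abelianization [CL].

Let $\gamma$ be the action of $\mathbb T^N$ given by $\gamma_v(\xi)=v^{\ell(p)}\xi$. By (7) and the identity $\phi(\xi\eta^*)=w(p)\phi(\eta^*\xi)$, a KMS state is $\gamma$-invariant exactly when it is gauge-invariant.

For $\omega=\omega_\tau$ the action extends to $M$, and we put
$$Z_g=\{z\in Z(M):\gamma_v(z)=v^{-g}z\text{ for all }v\}\qquad(g\in\mathbb Z^N).$$
The next proposition is the usual averaging argument for a compact symmetry group; compare [C1, CT].

**Proposition 5.** *An extremal KMS state restricts to an extreme point of $\mathcal S$. For an extreme point $\tau$ of $\mathcal S$, the following hold.*

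1. *Each $Z_g$ is zero or spanned by a unitary, and $\Pi=\{g:Z_g\ne0\}$ is a group.*
2. *The KMS states over $\tau$ form a face, affinely homeomorphic to the set of probability measures on $\widehat\Pi$.*
3. *The extreme points of this face correspond bijectively to the unitary representations $u$ of $\Pi$ with $u_g\in Z_g$. The state is $\omega(u_g\,\cdot)$ in $\gamma$-degree $g\in\Pi$, and zero in the other degrees.*

*Proof.* By Theorem 0 and the description of dominated KMS functionals, $\tau$ is extreme if and only if $Z_0=\mathbb C$.

Let $\phi$ be a KMS state over any $\tau\in\mathcal S$. Its $\gamma$-average is $\omega$. Hence there is a positive unital map $\Lambda:C(\mathbb T^N)\to Z(M)$ with
$$\int f(v)\,\phi\circ\gamma_v\,dv=\omega(\Lambda(f)\,\cdot).$$
The element $z_g=\Lambda(v^{-g})$ lies in $Z_g$, and $\phi=\omega(z_g\,\cdot)$ in degree $g$.

Let $c\in Z_0$ with $0\le c\le1$, and let $f_n$ be the Fejér kernels. Then
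$$0\le\omega(c\Lambda(f_n)\,\cdot)\le\omega(\Lambda(f_n)\,\cdot)\longrightarrow\phi.$$
A weak\* cluster point of the functionals $\omega(c\Lambda(f_n)\,\cdot)$ is a KMS functional below $\phi$. It agrees with $\omega(c\,\cdot)$ in degree $0$. If $\phi$ is extremal, this functional is a multiple of $\phi$, which forces $c$ to be scalar. So $\tau$ is extreme.

Now assume $Z_0=\mathbb C$. Since $Z_g^*Z_h\subset Z_{h-g}$, statement 1 follows. The group $\Pi$ is free abelian, so a representation $u$ as in statement 3 exists. Any other one differs from it by a character.

Write $z_g=f(g)u_g$ for $g\in\Pi$. The function $f$ determines $\phi$, and $f(0)=1$. If $\chi$ is a character of $Z(M)$, then $g\mapsto\chi(z_g)=f(g)\chi(u_g)$ is positive definite, because $\chi\circ\Lambda$ is a state. Hence $f$ is positive definite.

Conversely, let $f$ be a finitely supported positive definite function on $\Pi$ with $f(0)=1$. Then $z=\sum_gf(g)u_g\ge0$, and $\omega(z\,\cdot)$ is a KMS state over $\tau$ with function $f$. By Fejér's theorem, such functions are pointwise dense among all normalized positive definite functions.

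Pointwise convergence of the functions is equivalent to weak\* convergence of the states, and the set of KMS states over $\tau$ is weak\* compact. So every normalized positive definite function occurs. Bochner's theorem now gives statements 2 and 3. The set is a face because $\tau$ is extreme. ∎

Together with Theorem 1, this describes the extremal states for right-angled Artin monoids. There $\Pi$ consists of the differences $\ell(p)-\ell(q)$ for which some admissible form over $\tau$ is nonzero on $X_q\times X_p$.

## 5. Proof of Theorem 2

Let $P=\mathbb Z_+^N$. We first recall the decomposition into types from [K, C2, ALN], with a proof in the generality we need.

### 5.1 Types

Let $\omega$ be a gauge-invariant KMS state. By (2), the projection $C_i=\lim_nE_{ne_i}$ belongs to $Z_0$. Say that $\omega$ has *type $F$* if $C_i=0$ for $i\in F$ and $C_i=1$ for $i\in I$.

The number $\omega(C_i)=\lim_n\|L_{ne_i}(\omega|_A)\|$ is affine in $\omega$. So the states of each type form a face of the gauge-invariant KMS states. Every extreme gauge-invariant KMS state has a type, since $Z_0=\mathbb C$ for such a state.

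Suppose $\omega$ has type $F$, and put $Q=\prod_{j\in F}(1-E_{e_j})$. For $n\in\mathbb Z_+^I$, we have $E_n=1$ and $Q$ commutes with $X_n$. For all other $n$, we have $QX_n=0$. The projections
$$\sum_x^{(l)}xQx^*=\prod_{j\in F}(E_{l_je_j}-E_{(l_j+1)e_j})\qquad(l\in\mathbb Z_+^F)$$
add up to $1$. Hence $Q$ has central support $1$, and
$$\omega(b)=\sum_{l\in\mathbb Z_+^F}w(l)\sum_x^{(l)}\omega(Qx^*bxQ)\qquad(b\in M).\tag8$$

Define $\tau(a)=\omega(Qa)/\omega(Q)$. By (3) and (8), we have $\tau\in\mathcal T_F$, $c_\tau=1/\omega(Q)$, and
$$\omega|_A=\hat\tau:=c_\tau^{-1}\sum_{l\in\mathbb Z_+^F}L_l\tau.$$

Conversely, let $\tau\in\mathcal T_F$. The functional $\prod_{j\in J}(1-L_{e_j})\hat\tau$ is zero if $J\not\subset F$. If $J\subset F$, it equals $c_\tau^{-1}\sum_{l\in\mathbb Z_+^{F\setminus J}}L_l\tau$. So $\hat\tau\in\mathcal S$, and $\omega_{\hat\tau}(Qa)=c_\tau^{-1}\tau(a)$. Also, $\|L_{ne_i}\hat\tau\|$ equals $1$ for $i\in I$ and tends to $0$ for $i\in F$. So $\omega_{\hat\tau}$ has type $F$.

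These two constructions are mutually inverse, and they are linear before normalization. Therefore **the extreme points of $\mathcal S$ are exactly the $\hat\tau$ with $\tau$ extreme in some $\mathcal T_F$, and $\hat\tau$ determines $(F,\tau)$.**

### 5.2 Computing the centre

Fix $\tau\in\mathcal T_F$, and let $\omega=\omega_{\hat\tau}$. Put $\psi=c_\tau\omega$ and rescale $\Omega$ accordingly. Then $\xi\mapsto\xi Q\Omega$ identifies $H_n$ with $\overline{X_nQ\Omega}$.

The next result identifies the centre with a space of harmonic elements. The viewpoint, and the form of the product $\star$, come from noncommutative Poisson boundaries [I].

**Proposition 6.** *If $g\notin\mathbb Z^I$, then $Z_g=0$. If $g\in\mathbb Z^I$, the formula*
$$\langle\eta,T\xi\rangle=\psi(Q\eta^*z\xi Q)$$
*defines an isometric linear bijection $z\mapsto T$ from $Z_g$ onto $\operatorname{Har}_g(\tau)$. These bijections carry multiplication to $\star$.*

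*Proof.* Since $Q$ has central support $1$, the map $z\mapsto zQ$ is an equivariant isomorphism $Z(M)\to Z(QMQ)$. If $g\notin\mathbb Z^I$, then $QM_{-g}Q=0$, which proves the first claim.

Let $g\in\mathbb Z^I$, $p=g^+$ and $q=g^-$. For $l\in\mathbb Z_+^I$, let $W_l$ be the weakly closed span of $X_{q+l}QX_{p+l}^*$. These spaces increase with $l$, because $E_{e_i}=1$ for $i\in I$. Their union is weakly dense in $QM_{-g}Q$.

For $y\in QM_{-g}Q$, call the form $\psi(\eta^*y\xi)$ on $X_{q+l}\times X_{p+l}$ the *level $l$ form* of $y$. These forms together determine $y$. By (3), they satisfy
$$\psi(\eta^*y\xi)=w(e_i)\sum_x^{(e_i)}\psi\big((\eta x)^*y\,\xi x\big)\qquad(i\in I).\tag9$$
For a bimodule map $T:H_p\to H_q$, write $T^{(l)}=1_l\otimes T$. Then
$$\langle\zeta'\eta,T^{(k+l)}(\zeta\xi)\rangle=\langle\eta,T^{(l)}(\zeta'^*\zeta\xi)\rangle\qquad(\zeta,\zeta'\in X_k).\tag{10}$$

*From $z$ to $T$.* Let $z\in Z_g$. By centrality and (1), $T$ is a bimodule map, and clearly $\|T\|\le\|z\|$. Centrality and (10) give
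$$\langle\eta,T^{(l)}\xi\rangle=\psi(Q\eta^*z\xi Q)\qquad(l\in\mathbb Z_+^N,\ \xi\in X_{p+l},\ \eta\in X_{q+l}).\tag{11}$$
Thus $T$ determines all level forms of $zQ$, and hence determines $z$. Equation (9) for $y=zQ$ at level $0$ is (H).

*From $T$ to $z$.* Let $T\in\operatorname{Har}_g(\tau)$. By Lemma 4, there are $t_l\in W_l$ with $\|t_l\|\le\|T\|$ whose level $l$ form is $\langle\eta,T^{(l)}\xi\rangle$.

By (H) and (10), the forms of $T^{(l)}$ and $T^{(l+e_i)}$ obey the recursion (9) on elementary tensors in $X_l\otimes X_q$ and $X_l\otimes X_p$. Fix $l'$. Downward induction on $l$, using (9) and continuity, shows that the level $l$ form of $t_{l'}$ is $\langle\eta,T^{(l)}\xi\rangle$ for every $l\le l'$. A weak cluster point $y$ of the net $(t_l)$ therefore has these forms at all levels.

Comparing level forms and using (10), we get
$$\zeta'^*y\zeta=y\zeta'^*\zeta\qquad(\zeta,\zeta'\in X_k,\ k\in\mathbb Z_+^I).$$
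Since $E_k=1$, this gives $\zeta'^*y=y\zeta'^*$. In particular $y$ commutes with $A$. It then follows that $\zeta'^*(y\zeta-\zeta y)=0$, so $y\zeta=\zeta y$.

Hence $y\in Z(QMQ)$, and $y=zQ$ for some $z\in Z_g$. This $z$ maps to $T$, and $\|z\|=\|y\|\le\|T\|$.

*Products.* The elements $t_l$ and $zQ$ have the same level $l$ form. By (1), it follows that
$$t_l\Omega\text{ is the orthogonal projection of }zQ\Omega\text{ onto }\overline{W_l\Omega}.\tag{12}$$
So $t_l\Omega\to zQ\Omega$. The net is bounded and $\Omega$ is separating, so $t_l\to zQ$ strongly. Also, $t_l$ maps $H_{p+l}$ into $H_{q+l}$ because it lies in $W_l$. It therefore acts there as $T^{(l)}$.

Let $z'\in Z_h$ correspond to $T'$. For large $l$, equation (3) shows that the $l$-th term in the definition of $T\star T'$ equals $\psi(\eta^*tt'\xi)$. Here $t,t'$ are the approximants of $zQ,z'Q$ at levels that differ from $l$ by constants. By strong convergence, the limit is $\psi(Q\eta^*zz'\xi Q)$. ∎

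### 5.3 Completion of the proof

Let $\tau$ be extreme in $\mathcal T_F$. Proposition 6 identifies $\Pi(\tau)$ with the group $\Pi$ that Proposition 5 attaches to $\hat\tau$. It also identifies $\Sigma(\tau)$ with the set of representations $u$ in that proposition. Applying (1) to $u_g^*u_g=u_gu_g^*=1$ gives $w(g)=1$.

Together with §5.1, this proves (a), (c) and the bijection in (b). For $g=m-n\in\Pi(\tau)$, we have
$$\phi(\xi\eta^*)=\omega(u_g\xi\eta^*)=w(m)\,\omega(\eta^*u_g\xi).$$
Substituting (8) and (11) gives the formula in (b).

For (d), suppose first that $U$ exists. Since $L_{e_i}\tau=\tau$, we have
$$w(e_i)\sum_x^{(e_i)}\langle\eta x,vx\rangle=\langle\eta,v\rangle\qquad(v\in X_{g^-}).$$
The partial sums are uniformly bounded forms, so this extends to $v\in H_{g^-}$. Taking $v=U\xi$ shows that $U$ satisfies (H).

Conversely, let $z\in Z_g$ be unitary, with $T$ and $t_l$ as in the proof of Proposition 6. For $x\in X_l$ and $\xi\in X_p$, both $t_lx\xi\Omega$ and $xt_0\xi\Omega$ equal $T^{(l)}(x\xi)$. Since $\Omega$ is separating and $E_p=1$, we get
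$$t_lx=xt_0.$$
In particular $t_0$ commutes with $A$. So $\nu(a)=\psi(t_0^*at_0)$ is a positive trace with $\nu\le\tau$. As $\tau$ is an extreme trace, $\nu=\lambda\tau$ for some $\lambda$. By (3),
$$\|t_l\Omega\|^2=w(l)\sum_x^{(l)}\nu(x^*x)=\lambda\,w(l)\sum_x^{(l)}\psi(x^*Qx)=\lambda.$$

This norm does not depend on $l$. By (12) and the convergence $t_l\Omega\to zQ\Omega$, we conclude that $t_l=zQ$ for every $l$. Thus $z$ maps $H_p$ into $H_q$ and acts there as $T$. The same argument applies to $z^*$, so $T$ is unitary. Finally,
$$(1_{e_i}\otimes T)(\xi x)=z\xi xQ\Omega=(T\xi)x,$$
because right multiplication $b\Omega\mapsto bx\Omega$ is bounded by (1) and commutes with $z$. ∎

**The hypothesis in (d) is needed.** Take $N=1$, $w=1$ and $A=\mathbb Cp_1\oplus\mathbb Cp_2$. Let $X_1$ be spanned by $x_1=p_1x_1p_1$ and $x_2=p_2x_2p_1$, with $x_j^*x_j=p_1$. The only invariant tracial state is $\tau=(\frac12,\frac12)$. The map with $Tx_1=p_1$ and $Tx_2=0$ satisfies (H), so $\Pi(\tau)=\mathbb Z$. But $H_1$ and $H_0$ are not isomorphic bimodules, since $H_1p_2=0$.

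**Quotients.** A state annihilates a $\gamma$-invariant ideal if and only if its $\gamma$-average does. So each torus in Theorem 2 either descends entirely to a given gauge-equivariant quotient, or does not descend at all. For the relative Cuntz–Nica–Pimsner algebras of finite rank systems, [K, Theorem B] lists the pairs $(F,\tau)$ that descend. Theorem 2 therefore gives all extremal KMS states of those algebras as well.

## 6. Proof of Theorem 3

The idea is to change the unit decomposition so that an inequality between traces becomes an operator inequality. The tool is a variant of the comparison theory of Cuntz and Pedersen [CP].

**Lemma 7.** *Let $a,c\in A_+$, with $c$ invertible and $\tau(a)<\tau(c)$ for every tracial state $\tau$. Then there are finitely many $b_k\in A$ with $\sum_kb_kb_k^*=1$ and $\sum_kb_k^*ab_k\le c$.*

*Proof.* By compactness of the trace space, we may add a small positive scalar to $a$. So assume $a,c\ge\varepsilon>0$.

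Let $A_0$ be the real vector space of finite sums $\sum_k(y_k^*y_k-y_ky_k^*)$. Then $c-a+A_0$ meets the open cone of positive invertible elements. Otherwise the Hahn–Banach theorem would give a state that vanishes on $A_0$ and is nonpositive at $c-a$. Such a state is tracial, contrary to the hypothesis. Hence there is
$$d=\sum_{k\ge1}(y_k^*y_k-y_ky_k^*)\le c-a.$$

Choose an integer $m$ with $m^{-1}\sum_ky_ky_k^*\le\varepsilon$. For $s\in\{0,\frac1m,\dots,1\}$, put $a_s=(1-s)a+sc$. For $s<1$, define
$$b_0=a_s^{-1/2}\Big(a_s-m^{-1}\sum_ky_ky_k^*\Big)^{1/2},\qquad b_k=m^{-1/2}a_s^{-1/2}y_k\quad(k\ge1).$$
Then $\sum_{k\ge0}b_kb_k^*=1$ and
$$\sum_{k\ge0}b_k^*a_sb_k=a_s+d/m\le a_{s+1/m}.$$
The maps $y\mapsto\sum_kb_k^*yb_k$ with $\sum_kb_kb_k^*=1$ are positive and closed under composition. Composing the $m$ maps just constructed proves the lemma. ∎

By §1.1, the maps $\tau\mapsto\tau\circ\Phi_i$ preserve positive traces, commute with each other, and do not depend on the unit decompositions. The sequence $\sup_\tau\tau(\Phi_i^n(1))$ is submultiplicative, so the limit $\rho_i$ exists.

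**Upper bound.** Let $s>\max_{i\in F}\rho_i$ and fix $i\in F$. Choose $n$ with $\tau(\Phi_i^n(1))<s^n$ for all tracial states $\tau$. Put
$$h=\sum_{k=0}^{n-1}s^{-k}\Phi_i^k(1)\ge1.$$
Then $\Phi_i(h)-sh=s\big(s^{-n}\Phi_i^n(1)-1\big)$, which is strictly negative under every tracial state. Apply Lemma 7 with $a=\Phi_i(h)$ and $c=sh$.

Since $\sum_kb_kb_k^*=1$, the vectors $x_{i,j}b_k$ form a new unit decomposition of $X_{e_i}$. Its map $\Phi_i'$ satisfies $\Phi_i'(h)\le sh$. Hence $\|(\Phi_i')^k(1)\|\le\|h\|s^k$ for all $k$.

Do this for every $i\in F$. For the new decompositions, $\|a_k^F\|\le C(k+1)^Ns^k$ with a constant $C$. Therefore
$$\sup_\tau h^{\tau,F}\le h^{s,F}\le\max_{i\in F}\log\rho_i.$$

**Lower bound.** Suppose $\rho_i>0$. We find an eigentrace by the standard Perron–Frobenius argument.

Put $V\tau=\rho_i^{-1}\tau\circ\Phi_i$. By submultiplicativity, $\sup_\tau(V^n\tau)(1)\ge1$ for every $n$. Suppose $\sum_n(V^n\tau)(1)\le C$ for all tracial states. Applying this bound twice gives $\sum_n(n+1)(V^n\tau)(1)\le C^2$, a contradiction.

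So there are $s_k\uparrow1$ and tracial states $\tau_k$ such that the traces $\nu_k=\sum_ns_k^nV^n\tau_k$ satisfy $\nu_k(1)\to\infty$. Since $\nu_k-s_kV\nu_k=\tau_k$, any weak\* cluster point $\tau$ of $\nu_k/\nu_k(1)$ satisfies $\tau\circ\Phi_i=\rho_i\tau$.

If $i\in F$, then $\tau(a_k^F)\ge\rho_i^k$. This proves the equalities in Theorem 3 and shows that the supremum is attained. If $\rho_i=0$ for all $i\in F$, the upper bound already shows that all the quantities equal $-\infty$.

**The critical temperature.** If $\beta>h^s$, then $e^{-\beta n}\tau(\Phi_i^n(1))\to0$ for all $i$ and all tracial states $\tau$. So every KMS state has finite type.

Now let $\beta=h^s=\log\rho_i$, where $\rho_i$ is the largest of the $\rho_j$. The remaining step parallels the phase transition result of [ALN, §7]. The tracial states with $\tau\circ\Phi_i=\rho_i\tau$ form a nonempty compact convex set. For each $j$, this set is preserved by the continuous map
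$$\tau\mapsto\frac{\tau+\tau\circ\Phi_j}{1+\tau(\Phi_j(1))}.$$
By the Schauder–Tychonoff theorem, the set contains an eigentrace for $\Phi_j$. Restrict to the traces with that eigenvalue and repeat with the next $j$.

We obtain a tracial state with $\tau\circ\Phi_j=\lambda_j\tau$ for all $j$, where $0\le\lambda_j\le\rho_j\le e^\beta$ and $\lambda_i=e^\beta$. Then
$$\prod_{j\in J}(1-L_{e_j})\tau=\prod_{j\in J}(1-e^{-\beta}\lambda_j)\,\tau\ge0\qquad\text{for all }J.$$
By Theorem 0, $\tau$ extends to a KMS state. This state is not of finite type, because $L_{e_i}\tau=\tau$. ∎
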